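\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\sub}{\subseteq}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\pwmf}{\mathcal{P}(\omega)/\mathrm{Fin}}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\set}[2]{\left\{ #1 : #2 \right\}}
\newcommand{\seq}[2]{\left\langle #1 : #2 \right\rangle}
\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}

\begin{document}

\title[Can $\mathcal P(\omega)/\mathrm{Fin}$ be read backwards?]{Can $\mathcal P(\omega)/\mathrm{Fin}$ be read backwards? \\ A short proof of Brian's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

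\begin{abstract}
Brian proved that, under the Continuum Hypothesis, the shift automorphism $\s$ of $\pwmf$ is conjugate to its inverse. We give a short, self-contained proof. It is a back-and-forth construction whose inductive hypothesis compares products in finite semigroups, taken from left to right on one side and from right to left on the other. The only combinatorial tool is Ramsey's theorem for pairs.

A small addition to the argument shows that the conjugating automorphism can be taken to be an involution. Thus the Continuum Hypothesis implies that $\s$ is a product of two involutions.
\end{abstract}

\maketitle

\section{Introduction}

For $A,B \sub \w$, write $A \sub^* B$ if $A \setminus B$ is finite, and $A =^* B$ if both $A \sub^* B$ and $B \sub^* A$. The $=^*$-classes $[A]$, ordered by $\sub^*$, form the Boolean algebra $\pwmf$. The \emph{shift} is the automorphism $\s([A]) = [A+1]$ of this algebra, and its inverse is $\s^{-1}([A]) = [A-1]$, where $A-1 = \set{n \in \w}{n+1 \in A}$. Two automorphisms are \emph{conjugate} if they are conjugate as elements of the automorphism group. Our purpose is to give a short proof of the following theorem of Brian \cite{Brian}.

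\begin{maintheorem}
The Continuum Hypothesis $(\ch)$ implies that $\s$ and $\s^{-1}$ are conjugate: there is an automorphism $\phi$ of $\pwmf$ with $\phi \circ \s = \s^{-1} \circ \phi$.
\end{maintheorem}

\noindent By Stone duality, this is the same as saying that under \ch\ the shift homeomorphism of $\w^* = \beta\w \setminus \w$ is topologically conjugate to its inverse.

Some hypothesis beyond \zfc\ is necessary. Van Douwen \cite{vD} showed that such a $\phi$ cannot be induced by a bijection between cofinite subsets of $\w$, and Shelah \cite{Shelah} showed that, consistently, every automorphism is induced in this way. Whether $\phi$ can exist at all was a long-standing problem; see \cite{HvM}. The earlier work closest to the present paper is the following.
\begin{itemize}
\item[$\circ$] The proof in \cite{Brian} is a back-and-forth construction of length $\w_1$, in the tradition of Parovi\v{c}enko's theorem. An isomorphism between countable substructures cannot always be extended \cite[\S 5]{Brian}, so Brian works with elementary substructures and proves a Lifting Lemma for them. Its proof \cite[\S\S 7--11]{Brian} passes through a representation of embeddings by walks in finite digraphs, a diagonalization of such walks, and a difficult dichotomy for digraph epimorphisms.

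\vspace{1mm}

\item[$\circ$] Brian and Farah \cite{BF} showed that $\langle \pwmf,\s \rangle$ is countably saturated, which puts the theorem in a standard model-theoretic frame. As explained in \cite[\S 12]{Brian}, their argument depends on the same combinatorics. We know of no earlier proof that avoids it.

\vspace{1mm}

\item[$\circ$] Brian, Dow, and Hart \cite{BDH} used the theorem to obtain an order-reversing autohomeomorphism of $[0,\infty)^*$. For another step of that result, they run a back-and-forth construction whose inductive hypothesis anticipates later stages, and they assemble each new element interval by interval. Our construction shares both features.
\end{itemize}

\vspace{1mm}

We keep the back-and-forth construction and change its inductive hypothesis. A family of subsets of $\w$ can be viewed as an infinite word. We maintain two such words and an infinite set $D \sub \w$, with the property that no finite semigroup can distinguish the first word, read forwards, from the second, read backwards, on the intervals far out in $\w$ with endpoints in $D$. This hypothesis is trivial at the start and survives limit stages by thinning $D$. At a successor stage, it directly supplies the next set on any single interval. The remaining obstacle is that reversing a long interval also reverses the order of its subintervals. Ramsey's theorem removes this obstacle: it makes all the subintervals look alike, so that their order is irrelevant.

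The tools are classical in the theory of automata. Applying Ramsey's theorem to products in a finite semigroup goes back to B\"uchi \cite{Buchi}, and is central to Shelah's composition method \cite{ShelahMonadic}. Passing to the semigroup of subsets is the usual way to handle a quantifier over sets; see \cite{Straubing} and \cite{Boj}. Both devices have counterparts in \cite[\S 10]{Brian}, which contains a subset construction and an application of Ramsey's theorem to reachability relations. Our contribution is the inductive hypothesis. With it we need no digraphs, no elementary substructures, and no Lifting Lemma (which we do not reprove). No result of \cite{Brian} or \cite{BF} is used.

Section~\ref{sec:mirror} defines the inductive hypothesis. Section~\ref{sec:bf} states an Extension Lemma and derives the Main Theorem from it, and Section~\ref{sec:ramsey} proves the lemma. Section~\ref{sec:cor}, which is not needed for the Main Theorem, gives two further applications. One is Brian's \zfc\ theorem that $\s$ and $\s^{-1}$ are elementarily equivalent. The other, which as far as we know is new, is that $\phi$ can be chosen to be an involution.

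\section{Mirror images}\label{sec:mirror}

An \emph{$I$-word} is a sequence $x = \seq{x_n}{n \in \w}$ of members of $2^I$. Its \emph{rows} are the sets $X_\xi = \set{n}{x_n(\xi) = 1}$ for $\xi \in I$, and we identify $x$ with the family $\seq{X_\xi}{\xi \in I}$. For $F \sub I$, the $F$-word $x \restriction F$ is obtained by keeping only the rows indexed by $F$. For $X \sub \w$, the word $(x,X)$ is obtained by adding $X$ as one new row; its letters lie in $2^I \times 2$.

\begin{definition}\label{def:mirror}
A \emph{test} on $I$ is a function $h$ from $2^I$ to a finite semigroup such that $h(a)$ depends on only a fixed finite set of coordinates of $a$. For an $I$-word $x$ and $i<j$ in $\w$, let
\begin{align*}
\fw{h}(x;i,j) &\,=\, h(x_i)\,h(x_{i+1}) \cdots h(x_{j-1}), \\
\bw{h}(x;i,j) &\,=\, h(x_{j-1}) \cdots h(x_{i+1})\,h(x_i).
\end{align*}
Let $x$ and $y$ be $I$-words and let $D \sub \w$ be infinite. We say that $x$ \emph{mirrors} $y$ \emph{along} $D$, and write $x \bowtie_D y$, if for every test $h$ on $I$ there is an $N$ such that
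$$\fw{h}(x;i,j) \,=\, \bw{h}(y;i,j) \qquad \text{for all } i,j \in D \text{ with } N \leq i < j.$$
\end{definition}

\begin{lemma}\label{lem:basic}
Let $x$ and $y$ be $I$-words and let $D \sub \w$ be infinite.
\begin{enumerate}
\item If $I = \emptyset$, then $x \bowtie_D y$.
\item If $x \bowtie_D y$, then $y \bowtie_D x$.
\item If $x \bowtie_D y$ and $E \sub^* D$ is infinite, then $x \bowtie_E y$.
\item $x \bowtie_D y$ if and only if $(x \restriction F) \bowtie_D (y \restriction F)$ for every finite $F \sub I$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) there is only one letter, so the two products are identical. For (2), apply the hypothesis to $h$ regarded as a map into the opposite semigroup; this interchanges $\fw{h}$ and $\bw{h}$. Parts (3) and (4) are immediate from the definition.
\end{proof}

Next we check that mirroring preserves $\sub^*$ and turns $\s$ into $\s^{-1}$.

\begin{lemma}\label{lem:atomic}
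If $\seq{X_\xi}{\xi \in I} \bowtie_D \seq{Y_\xi}{\xi \in I}$, then for all $\xi,\zeta \in I$,
\begin{enumerate}
\item $X_\xi \sub^* X_\zeta$ if and only if $Y_\xi \sub^* Y_\zeta$, and
\item $X_\xi + 1 =^* X_\zeta$ if and only if $Y_\xi - 1 =^* Y_\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the two words $x$ and $y$. We may assume $I = \{\xi,\zeta\}$, so that $L = 2^I$ is finite. Make $L \times \Pow(L \times L) \times L$ a semigroup by setting
$$(a,P,b)\,(c,Q,d) \,=\, \big(a,\ P \cup \{(b,c)\} \cup Q,\ d\big),$$
and let $h(a) = (a,\emptyset,a)$. A product of values of $h$ records the first letter, the set of pairs of consecutive letters, and the last letter. So for all sufficiently large $i<j$ in $D$,
$$\set{(x_n,x_{n+1})}{i \leq n < j-1} \,=\, \set{(y_{n+1},y_n)}{i \leq n < j-1}.$$
Letting first $j$ and then $i$ tend to infinity in $D$, we see that the pairs equal to $(x_n,x_{n+1})$ for infinitely many $n$ are exactly the pairs equal to $(y_{n+1},y_n)$ for infinitely many $n$. Let $R$ be the set of these pairs. Each side of (1) says that $a(\xi) \leq a(\zeta)$ for all $(a,b) \in R$. Each side of (2) says that $a(\xi) = b(\zeta)$ for all $(a,b) \in R$.
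\end{proof}

\section{The Extension Lemma, part 1: going back and forth}\label{sec:bf}

The following lemma of \zfc\ is proved in the next section.

\begin{lemma}[Extension Lemma]\label{lem:main}
Let $I$ be countable, and let $x$ and $y$ be $I$-words with $x \bowtie_D y$. For every $X \sub \w$ there are a set $Y \sub \w$ and an infinite $E \sub D$ such that $(x,X) \bowtie_E (y,Y)$.
\end{lemma}

Because $\bowtie_D$ is symmetric, we may equally well prescribe $Y$ and obtain $X$.

\begin{proof}[Proof of the Main Theorem]
Using \ch, fix a list $\seq{A_\alpha}{\alpha < \w_1}$ in which every subset of $\w$ appears both with an even index and with an odd index. By recursion on $\alpha < \w_1$, we choose $X_\alpha, Y_\alpha \sub \w$ and an infinite $D_\alpha \sub \w$ so that
\begin{itemize}
\item[$\circ$] $D_\alpha \sub^* D_\beta$ for all $\beta < \alpha$,
\item[$\circ$] $\seq{X_\xi}{\xi \leq \alpha} \bowtie_{D_\alpha} \seq{Y_\xi}{\xi \leq \alpha}$, and
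\item[$\circ$] $X_\alpha = A_\alpha$ if $\alpha$ is even, and $Y_\alpha = A_\alpha$ if $\alpha$ is odd.
\end{itemize}
At stage $\alpha$, the sets $D_\beta$ with $\beta < \alpha$ form a countable $\sub^*$-decreasing chain, so there is an infinite $D \sub \w$ with $D \sub^* D_\beta$ for all $\beta<\alpha$. Every nonempty finite subset of $\alpha$ is contained in $\beta+1$ for some $\beta < \alpha$, so Lemma~\ref{lem:basic} gives
$$\seq{X_\xi}{\xi < \alpha} \bowtie_D \seq{Y_\xi}{\xi < \alpha}.$$
The Extension Lemma, applied with $A_\alpha$ on the appropriate side, now provides $X_\alpha$, $Y_\alpha$, and $D_\alpha \sub D$.

Define $\phi([X_\alpha]) = [Y_\alpha]$ for $\alpha<\w_1$. Every subset of $\w$ occurs among the $X_\alpha$ and among the $Y_\alpha$. So by Lemma~\ref{lem:atomic}(1), $\phi$ is a well-defined order isomorphism of $\pwmf$ onto itself, and hence an automorphism of the Boolean algebra. Given $\alpha$, choose $\beta$ with $X_\beta = X_\alpha+1$. By Lemma~\ref{lem:atomic}(2),
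$$\phi(\s([X_\alpha])) \,=\, [Y_\beta] \,=\, [Y_\alpha - 1] \,=\, \s^{-1}(\phi([X_\alpha])).$$
Thus $\phi \circ \s = \s^{-1} \circ \phi$.
\end{proof}

\section{The Extension Lemma, part 2: Ramsey's theorem}\label{sec:ramsey}

We use Ramsey's theorem \cite{Ramsey} in its usual form: if the pairs $i<j$ from an infinite set $D \sub \w$ are colored with finitely many colors, then all pairs from some infinite subset of $D$ have the same color.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We first deal with one test and one interval.

\vspace{2mm}

\noindent\textbf{Claim:} Let $h : 2^I \times 2 \to S$ be a test. For all sufficiently large $i<j$ in $D$, there is a set $Z \sub [i,j)$ with $\bw{h}((y,Z);i,j) = \fw{h}((x,X);i,j)$.

\vspace{2mm}

\noindent\emph{Proof of Claim:} The power set $\Pow(S)$ is a finite semigroup under the product $PQ = \set{pq}{p \in P,\ q \in Q}$, and $H(a) = \{h(a,0),h(a,1)\}$ defines a test $H : 2^I \to \Pow(S)$. Multiplying out,
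\begin{align*}
\fw{H}(x;i,j) &\,=\, \big\{ \fw{h}((x,Z);i,j) : Z \sub [i,j) \big\}, \\
\bw{H}(y;i,j) &\,=\, \big\{ \bw{h}((y,Z);i,j) : Z \sub [i,j) \big\}.
\end{align*}
The first set contains $\fw{h}((x,X);i,j)$. Since $x \bowtie_D y$, the two sets are equal for all sufficiently large $i<j$ in $D$. \hfill$\dashv$

\vspace{2mm}

Up to renaming the elements of its semigroup, a test is specified by a finite set of coordinates, a finite multiplication table, and a finite table of values. As $I$ is countable, we can therefore list the tests with domain $2^I \times 2$ as $g_0,g_1,g_2,\dots$. Let $h_k = (g_0,\dots,g_k)$, a test with values in the product of the first $k+1$ semigroups. It suffices to verify Definition~\ref{def:mirror} for the tests $h_k$.

Choose infinite sets $D \supseteq D_0 \supseteq D_1 \supseteq \cdots$ and semigroup elements $e_0,e_1,\dots$ such that, for every $k$ and all $i<j$ in $D_k$,
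\begin{itemize}
\item[(a)] $\fw{h_k}((x,X);i,j) = e_k$, and
\item[(b)] $\bw{h_k}((y,Z);i,j) = e_k$ for some $Z \sub [i,j)$.
\end{itemize}
At step $k$, Ramsey's theorem gives (a), and then the Claim gives (b) once finitely many points are discarded.

Pick $d_0 < d_1 < \cdots$ with $d_m \in D_m$, and let $E = \set{d_m}{m \in \w}$. Both $d_m$ and $d_{m+1}$ lie in $D_m$, so by (a) and (b) we can define $Y$ separately on each interval $[d_m,d_{m+1})$ so that
$$\bw{h_m}((y,Y);d_m,d_{m+1}) \,=\, \fw{h_m}((x,X);d_m,d_{m+1}).$$
Let $Y$ be empty below $d_0$.

Now fix $k$. For $m \geq k$, projecting the last equation to the first $k+1$ coordinates shows that it also holds with $h_k$ in place of $h_m$. Since $d_m,d_{m+1} \in D_k$, both sides then equal $e_k$, by (a).

\begin{center}
\begin{tikzpicture}[xscale=1.15]
\node[left] at (-.2,.9) {\small $(x,X)$};
\node[left] at (-.2,0) {\small $(y,Y)$};
\foreach \p in {0,2,4,5.5,7.5} {\draw[densely dotted] (\p,-.25) -- (\p,1.35);}
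\foreach \p in {0,2,5.5} {
  \draw[->] (\p+.15,.9) -- (\p+1.85,.9);
  \draw[<-] (\p+.15,0) -- (\p+1.85,0);
  \node at (\p+1,1.15) {\small $e_k$};
  \node at (\p+1,.25) {\small $e_k$};}
\node at (4.75,.9) {$\cdots$};
\node at (4.75,0) {$\cdots$};
\node at (0,-.55) {\small $d_m$};
\node at (2,-.55) {\small $d_{m+1}$};
\node at (4,-.55) {\small $d_{m+2}$};
\node at (5.5,-.55) {\small $d_{n-1}$};
\node at (7.5,-.55) {\small $d_n$};
\end{tikzpicture}
\end{center}

\noindent If $k \leq m < n$, then $[d_m,d_n)$ is the union of $n-m$ of these intervals. The forward and backward products visit them in opposite orders, but every interval contributes the same factor. Hence
$$\fw{h_k}((x,X);d_m,d_n) \,=\, e_k^{\,n-m} \,=\, \bw{h_k}((y,Y);d_m,d_n).$$
As $k$ was arbitrary, $(x,X) \bowtie_E (y,Y)$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Two further consequences}\label{sec:cor}

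The first consequence is due to Brian \cite[\S 12]{Brian}, and does not assume \ch.

\begin{theorem}
The structures $\langle \pwmf,\s \rangle$ and $\langle \pwmf,\s^{-1} \rangle$ are elementarily equivalent.
\end{theorem}
\begin{proof}
Present each structure by its order and the graph of its automorphism; the Boolean operations are definable from the order. Consider the finite maps $[X_i] \mapsto [Y_i]$, $i<n$, such that $\seq{X_i}{i<n} \bowtie_D \seq{Y_i}{i<n}$ for some $D$. The empty map is one of them, they are partial isomorphisms by Lemma~\ref{lem:atomic}, and they have the back-and-forth property by Lemma~\ref{lem:main}. By induction on formulas, they preserve all first-order formulas.
\end{proof}

The second consequence needs a symmetric form of the Extension Lemma. For $I$-words $x$ and $y$, let $(x,y)$ be the word, indexed by two disjoint copies of $I$, that has the rows of $x$ on the first copy and those of $y$ on the second.

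\begin{lemma}\label{lem:sym}
Let $I$ be countable, and let $x$ and $y$ be $I$-words such that $(x,y) \bowtie_D (y,x)$. For every $X \sub \w$ there are a set $Y \sub \w$ and an infinite $E \sub D$ such that $(x,y,X,Y) \bowtie_E (y,x,Y,X)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:main} twice, adding $X$ first on the left and then on the right. This gives $U,V \sub \w$ and an infinite $D' \sub D$ with
\begin{equation}\label{eq:one}
(x,y,X,V) \,\bowtie_{D'}\, (y,x,U,X).
\end{equation}
Exchange the two sides, using Lemma~\ref{lem:basic}(2). Then, on both sides, swap the two copies of $I$ and swap the last two rows. The result is
\begin{equation}\label{eq:two}
(x,y,X,U) \,\bowtie_{D'}\, (y,x,V,X).
\end{equation}
Apply Ramsey's theorem once for each test and diagonalize, as in Section~\ref{sec:ramsey}. This gives $d_0<d_1<\cdots$ in $D'$ such that for every test $h$ there are $s$ and $t$ with
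$$\fw{h}((x,y,X,U);d_m,d_{m+1}) = s \quad\text{and}\quad \fw{h}((x,y,X,V);d_m,d_{m+1}) = t$$
for all large $m$. On $[d_m,d_{m+1})$, let $Y$ agree with $U$ if $m$ is even and with $V$ if $m$ is odd. Let $Y$ be empty below $d_0$, and let $E = \set{d_{2m}}{m \in \w}$.

Fix $h$, with its $s$ and $t$, and let $m$ be large. The forward product of $(x,y,X,Y)$ over $[d_{2m},d_{2m+2})$ is $st$. The backward product of $(y,x,Y,X)$ over the same interval is
$$\bw{h}((y,x,V,X);d_{2m+1},d_{2m+2}) \cdot \bw{h}((y,x,U,X);d_{2m},d_{2m+1}),$$
which is also $st$, by \eqref{eq:two} and \eqref{eq:one}. So for all large $m<n$, both products over $[d_{2m},d_{2n})$ equal $(st)^{n-m}$.
\end{proof}

\begin{theorem}
Assuming \ch, there is an automorphism $\phi$ of $\pwmf$ such that $\phi \circ \s = \s^{-1} \circ \phi$ and $\phi \circ \phi = \mathrm{id}$. Consequently, $\s$ is a product of two involutions.
\end{theorem}
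\begin{proof}
Run the recursion of Section~\ref{sec:bf} with Lemma~\ref{lem:sym} in place of Lemma~\ref{lem:main}. At every stage $\alpha$, set $X_\alpha = A_\alpha$ and maintain $(x,y) \bowtie_{D_\alpha} (y,x)$, where $x = \seq{X_\xi}{\xi \leq \alpha}$ and $y = \seq{Y_\xi}{\xi \leq \alpha}$. By Lemma~\ref{lem:atomic}, just as before, the pairs $([X_\alpha],[Y_\alpha])$ and $([Y_\alpha],[X_\alpha])$ together form the graph of an automorphism $\phi$ with $\phi \circ \s = \s^{-1} \circ \phi$. This graph is symmetric, so $\phi \circ \phi = \mathrm{id}$. Finally, $\s = \phi \circ (\phi \circ \s)$, and $(\phi \circ \s)^2 = \s^{-1} \circ \phi \circ \phi \circ \s = \mathrm{id}$.
\end{proof}

\end{document}
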